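# A short proof of the fixed-speed limit for kinetic swarming equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostan and Carrillo proved that, as self-propulsion and friction become large, measure solutions of a Vlasov equation with attraction, repulsion and alignment converge to a solution of a fixed-speed equation of Vicsek type. We prove their theorem using one variation-of-constants formula, the chain rule and Gronwall's inequality. The proof is self-contained and uses no compactness argument. It also gives the optimal rate $O(\varepsilon)$ outside an exponentially decaying initial layer.

## 1. The result

### Setting

Fix $d\ge2$ and $\alpha,\beta>0$, and put $r=\sqrt{\alpha/\beta}$. Write $z=(x,v)\in\mathbb R^{2d}$ and $\Sigma=\{(x,v):|v|=r\}$. For $v\neq0$ let

$$P_v=I-\frac{v\otimes v}{|v|^2},\qquad \Pi(x,v)=\Big(x,\frac{rv}{|v|}\Big).$$

Given a potential $U\in C^2_b(\mathbb R^d)$ and an alignment weight $h\in C^1_b(\mathbb R^d)$, set

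$$K(x,v)=-\nabla U(x)-h(x)v .$$

The swarming equation is

$$\partial_tf^\varepsilon+\operatorname{div}_x(vf^\varepsilon)+\operatorname{div}_v\Big(\Big[K*f^\varepsilon+\frac1\varepsilon(\alpha-\beta|v|^2)v\Big]f^\varepsilon\Big)=0,\qquad f^\varepsilon(0)=f^{\rm in}, \tag{1}$$

where $*$ is convolution in $(x,v)$. The fixed-speed equation is

$$\partial_tf+\operatorname{div}_x(vf)+\operatorname{div}_v\big(P_v(K*f)\,f\big)=0,\qquad \operatorname{supp}f(t)\subset\Sigma,\qquad f(0)=\Pi_\#f^{\rm in}, \tag{2}$$

where $\#$ denotes push-forward. The field $P_v(K*f)$ is tangent to the velocity sphere, so $\operatorname{div}_v$ in (2) may equally be read as the divergence on that sphere. That is how (2) is written in [1], where $\Pi_\#f^{\rm in}$ is denoted by $\langle f^{\rm in}\rangle$.

Let $\mathcal P_1$ be the space of probability measures on $\mathbb R^{2d}$ with finite first moment, with the Wasserstein distance $W_1$. Both equations have the form $\partial_tg+\operatorname{div}(bg)=0$. A *solution* is a curve $g\in C([0,\infty);\mathcal P_1)$ satisfying the equation weakly, that is,

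$$\int\varphi(t,\cdot)\,dg(t)-\int\varphi(0,\cdot)\,dg(0)=\int_0^t\!\!\int(\partial_s\varphi+b\cdot\nabla\varphi)\,dg(s)\,ds \tag{3}$$

for all $t>0$ and $\varphi\in C^1_c([0,t]\times\mathbb R^{2d})$.

### What was known

**Theorem (Bostan and Carrillo [1, Theorem 1.2]).** *Let $h\ge0$. Let $f^{\rm in}\in\mathcal P_1$ have compact support in $\{r_0\le|v|\le R_0\}$, where $0<r_0<r<R_0$. Then $f^\varepsilon\to f$ in $C([\delta,\infty);\mathcal P_1)$ as $\varepsilon\to0$, for every $\delta>0$. If $f^{\rm in}$ is supported in $\Sigma$, the convergence holds in $C([0,\infty);\mathcal P_1)$.*

As in the proof in [1], convergence in these spaces means uniform convergence on compact time intervals. Section 4 shows that uniform convergence on the whole half-line is false.

The proof in [1] is the only one I know. It has the following parts, numbered as in the arXiv version:

- an analysis of the roots of a perturbed cubic and of the trapping regions they define (Propositions 2.3, 2.4, 2.6 and 2.7);
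- an energy estimate (Proposition 4.1);
- entrance-time and equicontinuity estimates, followed by the Arzelà–Ascoli theorem (Lemma 4.1 and Proposition 4.2);
- a description of the stationary measures of the friction field, obtained by solving an adjoint problem (Proposition 1.1);
- a passage to the limit in the nonlinear weak formulation (Lemma 4.2 and the end of Section 4).

That proof gives no rate, and it quotes well-posedness for fixed $\varepsilon$ from the literature, in particular from [3]. The later paper [2] combines the fixed-speed scaling with a hydrodynamic one. Rates are known for the different limit of large linear friction [4].

### What is proved here

**Theorem 1.** *Let $U\in C^2_b(\mathbb R^d)$ and $h\in C^1_b(\mathbb R^d)$. Let $f^{\rm in}\in\mathcal P_1$ have compact support $S\subset\{r_0\le|v|\le R_0\}$, where $0<r_0<r<R_0$. Put*

$$\sigma=\max_{(x,v)\in S}\big||v|-r\big|,\qquad M=\|\nabla U\|_\infty+4R_0\|h\|_\infty,\qquad \lambda=\frac{\beta rr_0}{2},$$

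*and let $\varepsilon>0$ satisfy $M\varepsilon/\lambda<r_0/2$. Then (1) and (2) have unique solutions, and*

$$W_1\big(f^\varepsilon(t),f(t)\big)\le\sigma e^{-\lambda t/\varepsilon}+\frac{M+L\sigma}{\lambda}\,\varepsilon\,e^{Lt}\qquad\text{for all }t\ge0, \tag{4}$$

*where $L$ depends only on $U,h,r,r_0,R_0$.*

This contains both assertions of the Bostan–Carrillo theorem. The right side of (4) tends to zero uniformly on $[\delta,T]$ whenever $0<\delta<T$. If $S\subset\Sigma$, then $\sigma=0$ and it tends to zero uniformly on $[0,T]$.

The main contribution is the proof. The whole singular limit is treated in Section 2, by comparing each trajectory directly with its limit. Section 3 is the usual method of characteristics at fixed $\varepsilon$, included so that no well-posedness theorem has to be quoted. The estimate (4), its sharpness in $\varepsilon$, and the removal of the sign condition on $h$ are additions to [1].

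The ingredients are classical. Comparing solutions of Vlasov equations through their characteristics goes back to Dobrushin [5], and the separation into slow and fast variables to Tikhonov [7]. Katzenberger [6] removed a large drift from a stochastic equation by composing with the limit map of its flow, which here is $\Pi$. The same cancellation underlies the choice of test functions in [1].

## 2. The estimate on trajectories

Label each particle by its initial state $z\in S$. A configuration of the swarm is then an element $Z=(X,V)$ of the Banach space $E=C(S;\mathbb R^{2d})$, with the supremum norm $\|\cdot\|$. Define

$$A[Z](z)=\int_SK\big(Z(z)-Z(z')\big)\,df^{\rm in}(z'),\qquad F[Z]=\Big(V,\ \frac r{|V|}P_VA[Z]\Big),$$

the latter when $V$ vanishes nowhere. Consider the closed set

$$D=\{Z\in E:\ r_0/2\le|V|\le2R_0\text{ on }S\}.$$

On $\mathbb R^d\times\{|v|\le4R_0\}$ the kernel $K$ is Lipschitz and bounded by $M$. Hence $A$ is Lipschitz and bounded by $M$ on $D$. The matrix $rP_v/|v|$ is bounded and Lipschitz on the annulus $r_0/2\le|v|\le2R_0$. So there is $L=L(U,h,r,r_0,R_0)$ such that

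$$\|A[Z]\|\le M,\qquad \|F[Z]-F[\tilde Z]\|\le L\|Z-\tilde Z\|\qquad\text{for }Z,\tilde Z\in D. \tag{5}$$

The characteristic equations of (1) and (2) are the following differential equations in $E$:

$$\dot X^\varepsilon=V^\varepsilon,\qquad \dot V^\varepsilon=A[Z^\varepsilon]+\frac\beta\varepsilon\big(r^2-|V^\varepsilon|^2\big)V^\varepsilon,\qquad Z^\varepsilon(0,z)=z, \tag{6}$$

$$\dot Z=F[Z],\qquad Z(0,z)=\Pi(z). \tag{7}$$

In (7) we have $\dot V\perp V$. Thus $|V|\equiv r$, the factor $r/|V|$ equals one, and $Z(t)\in D$ for all $t$.

**Proposition 2.** *Suppose that $M\varepsilon/\lambda<r_0/2$ and that $Z^\varepsilon,Z\in C^1([0,\infty);E)$ solve (6) and (7). Then, for all $t\ge0$,*

$$\|Z^\varepsilon(t)-Z(t)\|\le\sigma e^{-\lambda t/\varepsilon}+\frac{M+L\sigma}{\lambda}\,\varepsilon\,e^{Lt}.$$

**Proof.** *Step 1: the speed relaxes to $r$.* Suppose that $Z^\varepsilon(t)\in D$ for $0\le t\le T$. This holds for $T=0$. Fix $z=(x,v)\in S$ and let $u(t)=|V^\varepsilon(t,z)|$. On $[0,T]$, equation (6) gives

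$$\dot u=-k\,(u-r)+q,\qquad k=\frac\beta\varepsilon\,u(u+r)\ge\frac\lambda\varepsilon,\qquad q=A[Z^\varepsilon]\cdot\frac{V^\varepsilon}{u},\qquad |q|\le M.$$

Put $\theta(t)=\exp(-\int_0^tk)$, so that $0<\theta(t)\le e^{-\lambda t/\varepsilon}$. By variation of constants,

$$u(t)=\theta(t)|v|+\big(1-\theta(t)\big)r+\int_0^te^{-\int_s^tk}\,q(s)\,ds. \tag{8}$$

The first two terms form a convex combination of $|v|$ and $r$, which lies in $[r_0,R_0]$. The integral has absolute value at most $M\varepsilon/\lambda<r_0/2$. These bounds are uniform in $z$, so $Z^\varepsilon(T)$ lies in the interior of $D$. By continuity, $Z^\varepsilon$ never leaves $D$, and (8) holds for all $t\ge0$.

Since $|z-\Pi(z)|=\big||v|-r\big|$ whenever $v\ne0$, formula (8) also gives

$$\|Z^\varepsilon(t)-\Pi(Z^\varepsilon(t))\|\le\eta(t):=\sigma e^{-\lambda t/\varepsilon}+\frac{M\varepsilon}\lambda. \tag{9}$$

*Step 2: the projection removes the singular term.* The differential of $v\mapsto rv/|v|$ is $rP_v/|v|$, and $P_vv=0$. The chain rule and (6) therefore give the exact identity

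$$\frac d{dt}\Pi(Z^\varepsilon)=F[Z^\varepsilon].$$

Subtract (7) and integrate, using $\Pi(Z^\varepsilon(0))=Z(0)$:

$$\Pi(Z^\varepsilon(t))-Z(t)=\int_0^t\big(F[Z^\varepsilon(s)]-F[Z(s)]\big)\,ds. \tag{10}$$

*Step 3: Gronwall's inequality.* Let $w(t)=\|Z^\varepsilon(t)-Z(t)\|$. Both curves stay in $D$, so (5), (9) and (10) give $w(t)\le\eta(t)+L\int_0^tw(s)\,ds$. Hence

$$w(t)\le\eta(t)+L\int_0^te^{L(t-s)}\eta(s)\,ds\le\sigma e^{-\lambda t/\varepsilon}+\frac{L\sigma\varepsilon}\lambda e^{Lt}+\frac{M\varepsilon}\lambda e^{Lt}.\qquad\blacksquare$$

## 3. From trajectories to measures

In this section $\varepsilon$ is fixed, and constants may depend on it.

**Lemma 3.** *Under the hypotheses of Theorem 1, equations (6) and (7) have unique solutions in $C^1([0,\infty);E)$. The curves*

$$f^\varepsilon(t)=Z^\varepsilon(t)_\#f^{\rm in},\qquad f(t)=Z(t)_\#f^{\rm in}$$

*are the unique solutions of (1) and (2).*

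**Proof.** *The differential equations.* Choose $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to one for $r_0/2\le|v|\le2R_0$. Multiply the integrand defining $A$ by $\chi(V(z'))$. Multiply the velocity components of the right sides of (6) and (7) by $\chi(V(z))$. The right sides are unchanged on $D$ and become globally Lipschitz on $E$. By the Picard–Lindelöf theorem, the modified equations have unique global solutions.

Every solution of the original or modified equations stays in $D$. For (7) this is because $|V|\equiv r$. For (6) it follows from Step 1, which uses the equation only while the solution is in $D$. So the original and modified equations have the same solutions.

*Existence for (1) and (2).* For $Y,\tilde Y\in E$, the coupling $(Y,\tilde Y)_\#f^{\rm in}$ shows that

$$W_1\big(Y_\#f^{\rm in},\tilde Y_\#f^{\rm in}\big)\le\|Y-\tilde Y\|. \tag{11}$$

Thus $f^\varepsilon$ and $f$ are continuous curves in $\mathcal P_1$. Moreover,

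$$A[Y]=\big(K*(Y_\#f^{\rm in})\big)\circ Y. \tag{12}$$

Differentiating $\varphi(t,Z^\varepsilon(t,z))$ or $\varphi(t,Z(t,z))$ in time, using (12), and integrating in time and against $f^{\rm in}$ gives (3).

*Uniqueness for (1) and (2).* Let $g$ be any solution of (1) or (2), and let $b(t,z)$ be its vector field. In case (2), multiply the velocity component of $b$ by $\chi(v)$, which changes nothing on $\Sigma$.

The kernel $K$ is $C^1$ with $|K|+|\nabla K|\le C(1+|v|)$, and $g$ is $W_1$-continuous. Hence $b$ and $\nabla_zb$ are continuous. Since the cubic term points inward, we also have $z\cdot b(t,z)\le C_T(1+|z|^2)$ for $t\le T$. The flow $\Phi_t$ of $b$ therefore exists for all $t\ge0$ and is $C^1$ in $(t,z)$. Each $\Phi_t$ is a diffeomorphism from $\mathbb R^{2d}$ onto an open set $\Omega_t$.

For $\psi\in C^1_c(\mathbb R^{2d})$, put $\varphi(s,\cdot)=\psi\circ\Phi_s^{-1}$ on $\Omega_s$ and extend it by zero. This function is $C^1$, has compact support for $s\in[0,t]$, and satisfies $\partial_s\varphi+b\cdot\nabla\varphi=0$. By (3),

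$$\int_{\Omega_t}\psi\circ\Phi_t^{-1}\,dg(t)=\int\psi\,dg(0).$$

So the restriction of $g(t)$ to $\Omega_t$ is $(\Phi_t)_\#g(0)$. This restriction already has mass one, and therefore $g(t)=(\Phi_t)_\#g(0)$.

In case (1), it follows from (12) that $\Phi_t|_S$ solves (6), so $g=f^\varepsilon$. In case (2), the flow preserves $|v|$ and $\Phi_t\circ\Pi|_S$ solves (7), so $g=f$. $\blacksquare$

**Proof of Theorem 1.** Lemma 3 gives existence and uniqueness. By (11), $W_1(f^\varepsilon(t),f(t))\le\|Z^\varepsilon(t)-Z(t)\|$, and Proposition 2 gives (4). $\blacksquare$

The same coupling proves (4) for every Wasserstein distance $W_p$ with $1\le p\le\infty$.

## 4. Two complements

Neither is needed for Theorem 1.

### The rate is optimal, and convergence is not uniform in time

Take $U=0$, $h=1$, a unit vector $n$, and

$$f^{\rm in}=\tfrac12\big(\delta_{(0,rn)}+\delta_{(0,-rn)}\big).$$

These data satisfy all the hypotheses of the Bostan–Carrillo theorem. By symmetry the mean velocity is zero, so $A=-V$ along both (6) and (7). The limit trajectories are $\pm(rtn,rn)$.

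Let $\varepsilon$ be as in Theorem 1, with $\varepsilon\le\alpha/2$. The velocities in (6) are $\pm u(t)n$, where

$$\dot u=\frac\beta\varepsilon\,(r_\varepsilon^2-u^2)u,\qquad u(0)=r,\qquad r_\varepsilon=\sqrt{r^2-\varepsilon/\beta}.$$

Thus $u$ decreases to $r_\varepsilon$. Since $\beta u(u+r_\varepsilon)\ge2\beta r_\varepsilon^2\ge\alpha$, we have $u(t)-r_\varepsilon\le(r-r_\varepsilon)e^{-\alpha t/\varepsilon}$. Also $r-r_\varepsilon\ge\varepsilon/(2\beta r)$. Testing against the 1-Lipschitz function $|x|$ gives

$$W_1\big(f^\varepsilon(t),f(t)\big)\ge\int_0^t\big(r-u(s)\big)\,ds\ge\frac{\varepsilon}{2\beta r}\Big(t-\frac\varepsilon\alpha\Big).$$

So the order $\varepsilon$ in (4) cannot be improved at any fixed $t>0$. Moreover, $\sup_{t\ge\delta}W_1(f^\varepsilon(t),f(t))=\infty$ for all small $\varepsilon$, so the restriction to compact time intervals is necessary.

### The linear problem

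Theorem 1.1 of [1] is the linear counterpart of the main theorem. There $K*f^\varepsilon$ is replaced by a given field $a\in L^\infty(\mathbb R_+;W^{1,\infty}(\mathbb R^d))$, and the solutions are the push-forwards of $f^{\rm in}$ along the characteristics.

The proof of Proposition 2 uses only the bounds (5). It remains valid when $A$ depends measurably on time and the trajectories are absolutely continuous. Apply it to a single label $S=\{(x,v)\}$ with $v\ne0$, taking $A[Z]=a(t,X)$, $M=\|a\|_\infty$, and any $0<r_0<\min(|v|,r)$ and $R_0>\max(|v|,r)$. This shows that $Z^\varepsilon(t,z)\to Z(t,z)$ for every $t>0$.

Now let $f^{\rm in}$ be any finite nonnegative measure with $f^{\rm in}(\{v=0\})=0$. Dominated convergence gives

$$\int_0^\infty\!\!\int\varphi\,df^\varepsilon(t)\,dt\longrightarrow\int_0^\infty\!\!\int\varphi\,df(t)\,dt\qquad\text{for all }\varphi\in L^1\big(\mathbb R_+;C_0(\mathbb R^{2d})\big).$$

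This is the weak-$*$ convergence asserted in [1, Theorem 1.1], obtained without a moment assumption or a uniform lower bound on the initial speed.

## References

[1] M. Bostan and J. A. Carrillo, *Asymptotic fixed-speed reduced dynamics for kinetic equations in swarming*, Math. Models Methods Appl. Sci. 23 (2013), 2353–2393. arXiv:1202.6557.

[2] M. Bostan and J. A. Carrillo, *Reduced fluid models for self-propelled particles interacting through alignment*, Math. Models Methods Appl. Sci. 27 (2017), 1255–1299.

[3] J. A. Cañizo, J. A. Carrillo and J. Rosado, *A well-posedness theory in measures for some kinetic models of collective motion*, Math. Models Methods Appl. Sci. 21 (2011), 515–539. arXiv:0907.3901.

[4] J. A. Carrillo and Y.-P. Choi, *Quantitative error estimates for the large friction limit of Vlasov equation with nonlocal forces*, arXiv:1901.07204.

[5] R. L. Dobrushin, *Vlasov equations*, Funct. Anal. Appl. 13 (1979), 115–123.

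[6] G. S. Katzenberger, *Solutions of a stochastic differential equation forced onto a manifold by a large drift*, Ann. Probab. 19 (1991), 1587–1628.

[7] A. N. Tikhonov, *Systems of differential equations containing small parameters in the derivatives*, Mat. Sbornik 31(73) (1952), 575–586.
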